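\documentclass{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}^{n}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\XX}{\mathcal{X}}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Regularity Criteria for Multiphase Transmission Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the energy $\int k(x)|\nabla u|^{p(x)}$ of a composite made of finitely many materials, so that $k$ and $p$ are piecewise constant. If two materials meet along a Lipschitz surface, minimizers are known to be H\"older continuous. On a checkerboard they may be discontinuous, and smooth functions need not be dense in the energy space. We decide what happens for every polyhedral arrangement of any number of materials, in every dimension. Minimizers are continuous if and only if, for each $t>1$, the region $\{p\geq t\}$ is locally connected through faces of codimension less than $t$. In that case all quasiminimizers are H\"older continuous. We also find the exact condition for the density of smooth functions and, when $p$ is constant, the exact condition for De Giorgi's estimate to be independent of the contrast. The H\"older estimates all come from one theorem, which allows fractal interfaces. Its proof applies, one phase at a time, an energy estimate that Kriventsov introduced for a local-nonlocal problem.
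\end{abstract}

\tableofcontents

\section{Introduction}

The electric potential in a composite of power-law conductors minimizes an energy of the form
\begin{equation}\label{eq:E}
E[u]=\int k(x)|\nabla u|^{p(x)}dx .
\end{equation}
Each material has its own conductivity $k>0$ and exponent $p>1$, so both functions are piecewise constant. The potential solves an equation of $p$-Laplace type in each phase, and the normal component of the current is continuous across the interfaces. Three questions arise at the places where the materials meet. Is $u$ continuous? Can a function of finite energy be approximated by smooth ones? Do the estimates survive when the ratios of the conductivities become large?

If $p$ is log-H\"older continuous, minimizers are H\"older continuous \cite{Al,FZ} and smooth functions are dense \cite[Chapter 9]{DHHR}. For exponents with jumps, two classical results point in opposite directions. Zhikov \cite{Zh} arranged two exponents $p_1<2<p_2$ in a planar checkerboard, and found a Lavrentiev gap caused by functions that jump at the vertex. Acerbi and Fusco \cite{AF} proved that minimizers are H\"older continuous if $p$ takes two arbitrary values on the two sides of a Lipschitz surface. The positive theory has since been developed for two phases and for particular configurations; see for instance \cite{AS}. Sufficient conditions for density based on monotonicity of $p$ are in \cite{ER,Ha}, and counterexamples with fractal contact sets are in \cite{BDS}. To our knowledge, no criterion separating the two kinds of behavior has been available, even for polyhedral phases.

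We give such a criterion. A \emph{polyhedral partition} of $\Rn$, $n\geq2$, is a finite family of closed convex polyhedra, called \emph{cells}, which cover $\Rn$, have nonempty disjoint interiors, and intersect only in common faces. Any decomposition into finitely many polyhedral pieces can be refined to one of this kind. Let $p=p_T>1$ on the cell $T$. For $x\in\Rn$ and $t>1$, define a graph $\GG(x,t)$:
\begin{itemize}
\item its vertices are the cells $T$ with $x\in T$ and $p_T\geq t$;
\item two of them are joined if their common face has codimension less than $t$.
\end{itemize}
Let $m(x)$ be the codimension of the smallest face containing $x$, with $m(x)=0$ inside a cell. Quasiminimizers are defined in Section 2. They include the minimizers of all integrands comparable to the one in \eqref{eq:E}, with measurable dependence on $x$.

\begin{thm}\label{thm:cont}
Let $p$ be constant on the cells of a polyhedral partition, and let $k=1$. The following are equivalent.
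\begin{enumerate}
\item Every local minimizer of $\int|\nabla u|^{p(x)}$, in every open set, is continuous.
\item Every quasiminimizer is locally H\"older continuous.
\item For all $x\in\Rn$ and $t>1$, the graph $\GG(x,t)$ is connected or empty.
\end{enumerate}
\end{thm}

No boundedness is assumed of the solutions, and the exponents may be arbitrarily far apart. Density is governed by the same graphs, but only one value of $t$ matters at each point. The following is proved in Section 5.2.

\begin{thm}\label{thm:dens}
Let $p$ be constant on the cells of a polyhedral partition. Then $C_c^\infty(\Rn)$ is dense in $W^{1,p(\cdot)}(\Rn)$ if and only if the following holds.
\begin{itemize}
\item[\rm(D)] For each $x$ with $m(x)\geq2$, the cells $T\ni x$ with $p_T>m(x)$ lie in a single component of $\GG(x,m(x))$.
\end{itemize}
\end{thm}

Thus continuity of minimizers implies density, but not conversely. For example, give the orthants of $\Rn$ the exponents $p_1<p_2$ in checkerboard fashion. Then all minimizers are continuous exactly when $p_1\geq2$, while density fails exactly when $p_1<2<p_2$. At a junction of any number of sectors in the plane, continuity holds exactly when, for each $t\leq2$, the sectors with $p\geq t$ are consecutive.

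The third question is already of interest for linear equations. De Giorgi's theorem \cite{DG} applies for each fixed $k$, but its exponent degenerates with the contrast, and on a checkerboard this really happens \cite{Ke}. See \cite{Gu} for the sharp dependence for general coefficients. Recent work \cite{AAKT} obtains Harnack's inequality under much weaker notions of ellipticity. However, Harnack's inequality is not uniform in the contrast even for two half-spaces, where the H\"older estimate is \cite{AG}; see also \cite{AZ}. For several phases, Dryja, Sarkis, and Widlund \cite{DSW} introduced a condition called quasi-monotonicity in their study of multilevel methods. It gives weighted Poincar\'e inequalities independent of the contrast \cite{PS}. Petzoldt \cite{Pe} showed, by a Sturm--Liouville analysis, that it characterizes contrast-independent regularity for the piecewise constant Laplace interface problem in the plane. We obtain a characterization for all $n$ and $p$, and with measurable coefficients inside the phases.

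Fix a constant $p>1$, and let $k=k_T>0$ on the cell $T$. Let $M(k)$ be the least $M\geq1$ such that, for every $x$, any two cells $T,T'\ni x$ are joined by a path in $\GG(x,p)$ all of whose cells have conductivity at least $\min\{k_T,k_{T'}\}/M$. The estimate we are after is
\begin{equation}\label{eq:osc}
\osc_{B_r(x)}u\leq C\Big(\frac rR\Big)^{\alpha}\Big(\osc_{B_R(x)}u+R\Big),\qquad 0<r\leq R\leq r_0,
\end{equation}
for balls $B_R(x)$ compactly contained in the domain of $u$. For homogeneous equations, the last $R$ is removed by applying \eqref{eq:osc} to large multiples of $u$.

\begin{thm}\label{thm:contrast}
Fix a polyhedral partition, a constant $p>1$, and a family $\mathcal K$ of conductivities that are constant on the cells. The following are equivalent.
\begin{enumerate}
\item In every ball, the weak solutions of $\dv(k|\nabla u|^{p-2}\nabla u)=0$ with $|u|\leq1$ and $k\in\mathcal K$ are equicontinuous at the center.
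\item For each $Q$ there are $C,\alpha,r_0>0$ such that \eqref{eq:osc} holds for every $k\in\mathcal K$ and every $Q$-quasiminimizer.
\item $\sup_{k\in\mathcal K}M(k)<\infty$.
\end{enumerate}
\end{thm}

The H\"older estimates in Theorems \ref{thm:cont} and \ref{thm:contrast} are derived in Section 5.3 from the next theorem, whose proof occupies Section 4. The converse statements are proved in Section 6. An \emph{ordered medium} is a partition of $\Rn$ into measurable phases $P_1,\dots,P_N$, with $p=q_j$ and $k=k_j$ on $P_j$, such that
\[
q_1\geq\dots\geq q_N>1,\qquad k_1\geq\dots\geq k_N>0 .
\]
We put $K_j=P_1\cup\dots\cup P_j$ and $K_0=\emptyset$. A set is called $t$-regular if it satisfies a measure density condition and a $t$-Poincar\'e inequality; see Definition \ref{def:reg}.

\begin{thm}\label{thm:general}
Suppose that in an ordered medium each $K_j$ is $t_j$-regular for some $1\leq t_j<q_j$, with constants $\lambda,r_0$. Then every $Q$-quasiminimizer is locally bounded and satisfies \eqref{eq:osc}. The constants $C,\alpha$ depend only on $n,N,Q,\lambda$ and the $q_j,t_j$, and not on the $k_j$.
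\end{thm}

Nothing is assumed about the individual phases $P_j$ with $j\geq2$, and the interfaces may be fractal. For two phases in the plane, this leads to another exact criterion, proved in Section 6.3.

\begin{cor}\label{cor:quasi}
Let $\Gamma\subset\RR^2$ be a Jordan curve of zero area, and let $k=\Lambda$ inside $\Gamma$ and $k=1$ outside. The solutions of $\dv(k\nabla u)=0$ satisfy \eqref{eq:osc} with $C,\alpha,r_0$ independent of $\Lambda\in(0,\infty)$ if and only if $\Gamma$ is a quasicircle.
\end{cor}

We now explain the method. Magnifying a ball of radius $r$ multiplies $k_j$ by $r^{-q_j}$. A jump in the exponent therefore produces unbounded contrast at small scales, and Caccioppoli's inequality controls only the strongest phase. Kriventsov \cite{Kr} met this difficulty in a different problem, where a second-order equation is coupled across a Lipschitz surface to a nonlocal equation of lower order. His remedy was to test the equation with the positive part of the difference between a truncation of $u$ and its reflection from the dominant side. This function vanishes on the dominant side, so the large term drops out. What remains is a scale-independent bound for the maximum of the truncation and its reflection, and that is enough for De Giorgi's iteration. He also points out that the argument applies to a linear problem with two phases of high contrast. A reflection from the stronger phase had been used earlier in \cite{AF}.

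To see what to expect for more phases, suppose that $k_1\gg k_2\gg\dots\gg k_N$. Formally, $u$ first solves a Neumann problem in $P_1$. It then solves a mixed problem in $P_2$, with Dirichlet data coming from $P_1$, and so on. Continuity is passed from one stage to the next as long as the new phase is attached to the earlier ones. A piece which is not attached takes on a value of its own, and a discontinuity appears where it touches them.

Our proof follows this picture at finite contrast. We build functions $g_1,\dots,g_N$ such that $g_j$ lies above $u$ on $K_j$. Kriventsov's estimate controls $\max\{u,g_{j-1}\}$ on $K_j$, and $g_j$ is an extension of this maximum. Two points need care. First, the gradient of $u$ itself is never controlled in the weaker phases, so the passage from one phase to the next must be carried out entirely with these majorants. Second, a reflection is not available, and the extension we use enlarges supports; since the exponent changes at every step, this has to be compensated by raising the level. For the converse, we run De Giorgi's iteration through a sequence of shrinking balls, and show that two unattached pieces keep different values all the way to their common point.

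Two questions are left open. Our necessary and sufficient conditions cover polyhedral partitions and their bi-Lipschitz images (Remark \ref{rem:bilip}), but not phases which form cusps. There the integer thresholds should be replaced by numbers depending on the orders of contact. Also, the constants in Theorem \ref{thm:general} depend on $N$, and we have no criterion for exponents that take infinitely many values.

\section{Notation and Definitions}

We write $B_r=B_r(0)$. Suprema and oscillations are essential ones. The constants $C$ and $c$ may change from line to line. Inside an integral, $p$ and $k$ stand for $p(x)$ and $k(x)$.

\subsection{Basic Definitions}

For an open set $U$, the space $W^{1,p(\cdot)}(U)$ consists of the $f\in W^{1,1}_{\rm loc}(U)$ with $\int_U|f|^p+|\nabla f|^p<\infty$. We say that such an $f$ has \emph{finite energy} in $U$. A sequence converges in this space when the same integral, evaluated on the differences, tends to $0$.

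\begin{defn}
A function $u\in W^{1,p(\cdot)}_{\rm loc}(U)$ is a \emph{$Q$-quasiminimizer} if
\[
\int_{\{u\neq w\}}k|\nabla u|^p\leq Q\int_{\{u\neq w\}}k\,(1+|\nabla w|^p)
\]
for every $w\in W^{1,p(\cdot)}_{\rm loc}(U)$ such that $u-w$ has compact support in $U$.
\end{defn}

The notion goes back to \cite{GG}. Local minimizers of $\int F(x,\nabla u)$ are quasiminimizers if $c\,k|\xi|^p\leq F(x,\xi)\leq Ck(1+|\xi|^p)$. So are weak solutions of $\dv\mathbf A(x,\nabla u)=0$, tested against all compactly supported functions of finite energy, if $\mathbf A\cdot\xi\geq c\,k|\xi|^p$ and $|\mathbf A|\leq Ck|\xi|^{p-1}$.

\begin{defn}\label{def:reg}
A measurable set $K\subset\Rn$ is \emph{$t$-regular}, with constants $\lambda\geq1$ and $r_0>0$, if the following hold for $r\leq r_0$. For $x\in K$,
\begin{equation}\label{eq:density}
|K\cap B_r(x)|\geq r^n/\lambda .
\end{equation}
For $x\in\Rn$ and $f$ of finite energy in $B_{\lambda r}(x)$,
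\begin{equation}\label{eq:poincare}
\inf_{b\in\RR}\int_{K\cap B_r(x)}|f-b|^t\leq\lambda r^t\int_{K\cap B_{\lambda r}(x)}|\nabla f|^t .
\end{equation}
\end{defn}

Uniform domains are $1$-regular \cite{BS}. Notice that \eqref{eq:poincare} is required only of functions which have finite energy in the whole ball.

The class of ordered media is stable under magnification. Indeed, let $u$ be a $Q$-quasiminimizer in $B_r(x_0)$, let $b\in\RR$, and let $\omega\geq r$. Then
\begin{equation}\label{eq:scale}
\tilde u(x)=\pm\frac{u(x_0+rx)-b}{\omega}
\end{equation}
is a $Q$-quasiminimizer in $B_1$ for the phases $(P_j-x_0)/r$, with conductivities $k_j(\omega/r)^{q_j}$. These are again ordered. The constant $\lambda$ is unchanged, and $r_0$ becomes $r_0/r$. We call $u$ \emph{normalized} if it is a $Q$-quasiminimizer of finite energy in $B_1$, for a medium as in Theorem \ref{thm:general} with $r_0\geq10$.

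\subsection{Tools}

The three lemmas below are proved in the appendix. The first takes the place of the reflection. It is a version of the Whitney-type extension theorem for sets with the measure density condition; compare \cite{HKT}.

\begin{lem}\label{lem:ext}
Consider a medium as in Theorem \ref{thm:general}, with $r_0\geq10$. Fix $j$ and put $q=q_j$. Let $0<\sigma<\tau\leq1$, and let $V\geq0$ have finite energy in $B_\tau$. Then there is a $g\in W^{1,q}(B_1)$ of finite energy such that $0\leq g\leq\sup V$, $g=V$ a.e.\ on $K_j\cap B_\sigma$, and
\begin{align*}
\|g\|_{L^q(B_1)}&\leq C\|V\|_{L^q(K_j\cap B_\tau)},\\
\|\nabla g\|_{L^q(B_1)}&\leq C\|\nabla V\|_{L^q(K_j\cap B_\tau)}+\frac{C}{\tau-\sigma}\|V\|_{L^q(K_j\cap B_\tau)} .
\end{align*}
Here $C$ depends only on $n,\lambda,q_j,t_j$.
\end{lem}

For a polyhedral partition, call a ball $B_r(y)$ \emph{conical} if every face that meets it contains $y$. Cells count as faces. In a conical ball each cell agrees with its tangent cone at $y$, and only finitely many configurations of cones occur. All sufficiently small balls about a given point are conical.

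\begin{lem}\label{lem:conical}
There are $C,r_1>0$, depending on the partition, such that every ball of radius $r\leq r_1$ is contained in a conical ball of radius at most $Cr$.
\end{lem}

\begin{lem}\label{lem:sep}
Let $B_R$ be conical. Let $\XX_0,\XX_1$ be disjoint nonempty families of cells containing $0$, with unions $X_0,X_1$. Suppose that every face in $Z=X_0\cap X_1$ has codimension at least $t>1$. Then there is a function $\phi:B_R\to[0,1]$, locally Lipschitz outside $Z$, with $\phi=i$ on $X_i\setminus Z$. For $1\leq s<t$ it belongs to $W^{1,s}(B_R)$, and
\[
\int_{B_r}|\nabla\phi|^s\leq C_s\,r^{n-s},\qquad r\leq R .
\]
\end{lem}

\section{A Crude Energy Estimate}

We begin with Caccioppoli's inequality for the part of $u$ which lies above a given function. It needs no assumption on the arrangement of the phases, but the conductivity appears on both sides.

\begin{lem}\label{lem:crude}
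Let $u$ be a $Q$-quasiminimizer in $B_\tau$, let $u$ and $g$ have finite energy there, and set $S=\{u>g\}$. Then for $0<\sigma<\tau$,
\[
\int_{S\cap B_\sigma}k|\nabla u|^p\leq C\int_{S\cap B_\tau}k\Big[1+|\nabla g|^p+\Big(\frac{u-g}{\tau-\sigma}\Big)^p\Big],
\]
where $C$ depends only on $Q$ and $\max p$.
\end{lem}

\begin{proof}
Let $\sigma\leq\sigma'<\tau'\leq\tau$. Take a cutoff $\zeta$ which equals $1$ on $B_{\sigma'}$, has compact support in $B_{\tau'}$, and satisfies $|\nabla\zeta|\leq2/(\tau'-\sigma')$. Compare $u$ with $w=u-\zeta(u-g)_+$. The two functions differ exactly on $S\cap\{\zeta>0\}$, and there
\[
\nabla w=(1-\zeta)\nabla u+\zeta\nabla g-(u-g)\nabla\zeta .
\]
With $e(\rho)=\int_{S\cap B_\rho}k|\nabla u|^p$, this gives
\[
e(\sigma')\leq C_1\big(e(\tau')-e(\sigma')\big)+C_1\int_{S\cap B_\tau}k\Big[1+|\nabla g|^p+\Big(\frac{u-g}{\tau'-\sigma'}\Big)^p\Big].
\]
Hence $e(\sigma')$ is at most $\theta e(\tau')$ plus the last integral, where $\theta=C_1/(1+C_1)$. Choose $\beta<1$ with $\theta\beta^{-\max p}<1$, and iterate along the radii $\tau-\beta^i(\tau-\sigma)$, $i\geq0$. The resulting geometric series converges, and the lemma follows.
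\end{proof}

\section{Fine Energy Estimates and Local H\"older Continuity}

In this section, constants depend only on the quantities listed in Theorem \ref{thm:general}. We first remove the conductivities from Lemma \ref{lem:crude}. The following is the counterpart of the fine energy estimate in \cite[Section 4]{Kr}.

\begin{lem}\label{lem:fine}
Let $u$ be normalized, $1\leq j\leq N$, and $0<\sigma<\tau\leq1$. Let $g\in W^{1,q_j}(B_\tau)$ be nonnegative and of finite energy, with $g\geq u$ a.e.\ on $K_{j-1}\cap B_\tau$. Then $V=\max\{u,g\}$ satisfies
\[
\int_{K_j\cap B_\sigma}|\nabla V|^{q_j}\leq C\int_{B_\tau}|\nabla g|^{q_j}+\frac{C}{(\tau-\sigma)^{q_1}}\int_{\{u>0\}\cap B_\tau}(1+u^p).
\]
\end{lem}

\begin{proof}
Up to a null set, $S=\{u>g\}\cap B_\tau$ does not meet $K_{j-1}$. So on $S$ we have $k\leq k_j$ and $p\leq q_j$, and therefore $|\nabla g|^p\leq1+|\nabla g|^{q_j}$. Also, $0<u-g\leq u$ on $S$. In Lemma \ref{lem:crude}, keep only the integral over $P_j$ on the left, and divide by $k_j$. This bounds $\int_{S\cap K_j\cap B_\sigma}|\nabla u|^{q_j}$ by the right-hand side of the claim. Finally, $\nabla V=\nabla u$ a.e.\ on $S$, and $\nabla V=\nabla g$ a.e.\ outside $S$.
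\end{proof}

By alternating this lemma with extension, we obtain a local $L^\infty$ estimate.

\begin{lem}\label{lem:DG1}
There is a $\nu>0$ such that if $u$ is normalized and $\int_{B_1}u_+^p\leq\nu$, then $u\leq\frac12$ in $B_{1/2}$.
\end{lem}

\begin{proof}
Let $\epsilon>0$ and $\frac12+2N\epsilon\leq\tau\leq1$. Put $\tau_j=\tau-2j\epsilon$ and $\Theta=\int_{\{u>0\}\cap B_\tau}(1+u^p)$. Starting from $g_0=0$, we construct nonnegative functions $g_j\in W^{1,q_j}(B_1)$ of finite energy such that
\begin{gather}
g_j\geq u-j\epsilon\quad\text{a.e.\ on }K_j\cap B_{\tau_j},\label{eq:maj}\\
\int_{\{g_j>0\}}\big(1+g_j^{q_j}+|\nabla g_j|^{q_j}\big)\leq C\epsilon^{-C}\Theta.\label{eq:majen}
\end{gather}

Suppose that $g_{j-1}$ is given, and let $V=\max\{u-(j-1)\epsilon,\,g_{j-1}\}$. Since $q_j\leq q_{j-1}$, and since \eqref{eq:majen} controls the measure of $\{g_{j-1}>0\}$, we have
\[
\int_{B_1}g_{j-1}^{q_j}+|\nabla g_{j-1}|^{q_j}\leq C\epsilon^{-C}\Theta .
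\]
In $B_{\tau_{j-1}}$, we have $V=g_{j-1}$ on $K_{j-1}$ and $V^{q_j}\leq u_+^p+g_{j-1}^{q_j}$ on $P_j$. Together with Lemma \ref{lem:fine}, applied to $u-(j-1)\epsilon$, this gives
\[
\int_{K_j\cap B_{\tau_{j-1}-\epsilon}}V^{q_j}+|\nabla V|^{q_j}\leq C\epsilon^{-C}\Theta .
\]
By Lemma \ref{lem:ext}, there is a $g$ which equals $V$ on $K_j\cap B_{\tau_j}$ and has $\|g\|_{W^{1,q_j}(B_1)}^{q_j}\leq C\epsilon^{-C}\Theta$. Set $g_j=(g-\epsilon)_+$. Then \eqref{eq:maj} holds. So does \eqref{eq:majen}, because $|\{g_j>0\}|\leq\epsilon^{-q_j}\int g^{q_j}$. This completes the construction.

H\"older's inequality and the embedding $W^{1,q_j}(B_1)\subset L^{q_jn/(n-1)}(B_1)$ now give
\[
\int_{B_1}g_j^{q_j}\leq C|\{g_j>0\}|^{1/n}\|g_j\|_{W^{1,q_j}(B_1)}^{q_j}\leq C\epsilon^{-C}\Theta^{1+1/n}.
\]
Use \eqref{eq:maj} on $P_j$ and sum over $j$ to get
\begin{equation}\label{eq:gain}
\int_{B_{\tau-2N\epsilon}}(u-N\epsilon)_+^p\leq C\epsilon^{-C}\Theta^{1+1/n}.
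\end{equation}

Let $r_i=\frac12+2^{-i-1}$, $\ell_i=\frac12-2^{-i-1}$, and $Y_i=\int_{B_{r_i}}(u-\ell_i)_+^p$. Apply \eqref{eq:gain} to $u-\ell_i-2^{-i-3}$, with $\tau=r_i$ and $N\epsilon=2^{-i-3}$. By Chebyshev's inequality, the corresponding $\Theta$ is at most $C^{i+1}Y_i$. Thus $Y_{i+1}\leq C^{i+1}Y_i^{1+1/n}$, and $Y_i\to0$ if $Y_0\leq\nu$ is small enough.
\end{proof}

The next lemma replaces De Giorgi's isoperimetric inequality. It says that a quasiminimizer which almost omits the values in $(0,\frac12)$, and which is nonpositive on half of the strongest phase, is almost nonpositive in all the phases. Put
\[
\rho_j=(4\lambda)^{-j},\qquad\kappa=\rho_N/2 .
\]

\begin{lem}\label{lem:DG2}
For each $\nu'>0$ there is an $\eta>0$ with the following property. Let $u\leq1$ be normalized. Suppose that for some $j_0$ we have $K_{j_0-1}\cap B_1=\emptyset$ and $K_{j_0}\cap B_\kappa\neq\emptyset$, and that $u\leq0$ on at least half of $K_{j_0}\cap B_{2\kappa}$. If
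\[
|\{0<u<\tfrac12\}\cap B_1|\leq\eta,
\]
then $\int_{B_{2\kappa}}u_+\leq\nu'$.
\end{lem}

\begin{proof}
Consider a sequence of such functions, in varying media, with $\eta\to0$ and $j_0$ fixed. We omit the index of the sequence and write $o(1)$ for quantities that tend to $0$ along it. By \eqref{eq:density},
\begin{equation}\label{eq:seed}
|\{u\leq0\}\cap K_{j_0}\cap B_{2\kappa}|\geq c .
\end{equation}
Starting from $g_{j_0-1}=0$, we construct functions $0\leq g_j\leq1$ of finite energy such that
\[
g_j\geq u\ \text{ a.e.\ on }K_j\cap B_{\rho_j},\qquad\int_{B_1}|\nabla g_j|^{q_j}\leq C,\qquad\int_{B_1}g_j=o(1).
\]
The case $j=N$ proves the lemma.

Given $g_{j-1}$, let $V=\max\{u,g_{j-1}\}$. Note that $0\leq V\leq1$ and $\rho_{j-1}/2=2\lambda\rho_j$. By Lemma \ref{lem:fine},
\begin{equation}\label{eq:Vbound}
\int_{K_j\cap B_{2\lambda\rho_j}}|\nabla V|^{q_j}\leq C .
\end{equation}
Let $f=\min\{(V-\frac14)_+,\frac14\}$. Its gradient vanishes a.e.\ outside the set
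\[
\{\tfrac14<V<\tfrac12\}\subset\{0<u<\tfrac12\}\cup\{g_{j-1}>\tfrac14\},
\]
which has measure $o(1)$. Since $t_j<q_j$, H\"older's inequality and \eqref{eq:Vbound} give $\int_{K_j\cap B_{2\lambda\rho_j}}|\nabla f|^{t_j}=o(1)$. On the other hand, $f=0$ wherever $u\leq0$ and $g_{j-1}\leq\frac14$. By \eqref{eq:seed}, this happens on a subset of $K_j\cap B_{2\rho_j}$ of measure at least $c-o(1)$. The Poincar\'e inequality \eqref{eq:poincare} therefore shows that $\int_{K_j\cap B_{2\rho_j}}f^{t_j}=o(1)$.

It follows that $\{V\geq\frac12\}\cap K_j\cap B_{2\rho_j}$ has measure $o(1)$. Outside this set and $\{0<u<\frac12\}$, we have $V=g_{j-1}$ on $K_j\cap B_{2\rho_j}$. Hence
\[
\int_{K_j\cap B_{2\rho_j}}V^{q_j}=o(1).
\]
Now let $g_j$ be the extension of $V$ given by Lemma \ref{lem:ext}, with $\sigma=\rho_j$ and $\tau=2\rho_j$. It has all the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
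On a small ball, the rescaling \eqref{eq:scale} with $\omega=1$ produces normalized functions. Lemma \ref{lem:DG1} applies to them once a large constant has been subtracted. So $u$ is locally bounded.

Let $\eta$ be given by Lemma \ref{lem:DG2} for $\nu'=(2\kappa)^n\nu$, and fix an integer $I\geq|B_1|/\eta$. We claim that for $R\leq r_0/10$,
\begin{equation}\label{eq:decay}
\osc_{B_{\kappa^NR}(x_0)}u\leq(1-2^{-I-2})\osc_{B_R(x_0)}u+2^{I+1}R .
\end{equation}
Iterating this gives \eqref{eq:osc}.

Let $j(r)$ be the least $j$ for which $K_j$ meets $B_r(x_0)$. This is a monotone function of $r$ with at most $N$ values. So there is an $r\in\{R,\kappa R,\dots,\kappa^{N-1}R\}$ with $j(r)=j(\kappa r)$; call this common value $j_0$. Let $2\omega$ be the oscillation of $u$ on $B_r(x_0)$. If $\omega<2^Ir$, then \eqref{eq:decay} is clear.

Otherwise, choose $b$ and the sign in \eqref{eq:scale} so that $|\tilde u|\leq1$ in $B_1$, and so that $\tilde u\leq0$ on at least half of the rescaled $K_{j_0}$ within $B_{2\kappa}$. For $0\leq i\leq I$, set
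\[
u_i=1+2^i(\tilde u-1).
\]
Each $u_i$ is of the form \eqref{eq:scale} with amplitude $2^{-i}\omega\geq r$, and so is normalized. Also $u_i\leq1$, and $u_i\leq0$ wherever $\tilde u\leq0$. The sets $\{0<u_i<\frac12\}$ are pairwise disjoint, so one of them has measure at most $\eta$. For this $i$, Lemma \ref{lem:DG2} gives $\int_{B_{2\kappa}}(u_i)_+\leq(2\kappa)^n\nu$. Since $(u_i)_+^p\leq(u_i)_+$, Lemma \ref{lem:DG1} applies to $u_i(2\kappa\,\cdot)$, and $u_i\leq\frac12$ in $B_\kappa$. Thus $\tilde u\leq1-2^{-I-1}$ in $B_\kappa$, which implies \eqref{eq:decay}.
\end{proof}

\section{Polyhedral Partitions}

\subsection{Traces}

Let $F$ be a face of the cell $T$. If the codimension of $F$ is less than $s$, then functions $f\in W^{1,s}(T)$ have a trace $\tr_Tf\in L^s_{\rm loc}(F)$, which depends continuously on $f$. When $F$ has codimension at least $2$, the traces from different cells need not agree. Condition (D) ensures that they do.

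\begin{lem}\label{lem:trace}
Assume {\rm(D)}, and let $f$ have finite energy in an open set $U$. Let $F$ be a face of codimension $m\geq1$. Then the traces of $f$ from all cells $T\supset F$ with $p_T>m$ agree a.e.\ on $F\cap U$.
\end{lem}

\begin{proof}
We use induction on $m$. The case $m=1$ holds because $f\in W^{1,1}_{\rm loc}(U)$. Let $m\geq2$, and let $x\in U$ be in the relative interior of $F$. Near $x$, choose coordinates $(z,y)\in\RR^{n-m}\times\RR^m$ in which $F=\{y=0\}$. Each face $G\ni x$ is then locally a product $\RR^{n-m}\times C_G$, where $C_G$ is a convex cone. For a cell $T\ni x$, let $a_T(z,\rho)$ be the mean of $f(z,\cdot)$ over $C_T\cap\{|y|<\rho\}$. All integrals in $z$ below are over a small fixed neighborhood of $x$ in $F$, and are omitted if $m=n$.

Suppose that $T$ and $T'$ are joined in $\GG(x,m)$. Then $G=T\cap T'$ has codimension less than $m$, while $p_T,p_{T'}\geq m$. By the inductive hypothesis, the two traces of $f$ on $G$ agree. Compare each of $a_T$ and $a_{T'}$ with the mean of this trace over $C_G\cap\{|y|<\rho\}$. The Poincar\'e and trace inequalities in $W^{1,m}$ are scale invariant in $\RR^m$, so
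\[
\int|a_T(z,\rho)-a_{T'}(z,\rho)|^m\,dz\leq C\int\!\!\int_{(C_T\cup C_{T'})\cap\{|y|<\rho\}}|\nabla_yf|^m\,dy\,dz .
\]
The right-hand side tends to $0$ with $\rho$. Hence $a_T-a_{T'}\to0$ in $L^m(dz)$ whenever $T$ and $T'$ lie in the same component of $\GG(x,m)$.

If $p_T>m$, then $a_T(\cdot,\rho)\to\tr_Tf$ in $L^{p_T}(dz)$, by Morrey's inequality in the $y$ variables. Condition (D) says that all such cells lie in one component, and the lemma follows.
\end{proof}

\subsection{Density of Smooth Functions}

Here again we split a function into an extension from the strongest cell and a remainder.

\begin{proof}[Proof of Theorem \ref{thm:dens}]
Let $H$ be the closure of $C_c^\infty(\Rn)$ in $W^{1,p(\cdot)}(\Rn)$, and assume (D). By truncation and cutoff, it is enough to show that bounded, compactly supported functions $f$ of finite energy lie in $H$. Let $\Sigma_m=\{x:m(x)\geq m\}$, which is a closed set. We prove by induction on $m=0,\dots,n$ that $f\in H$ if the support of $f$ does not meet $\Sigma_{m+1}$. As $\Sigma_{n+1}=\emptyset$, this suffices. For $m=0$ the support avoids the boundaries of the cells, and we may mollify.

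Let $m\geq1$. By a partition of unity and the inductive hypothesis, we may assume that $f$ has compact support in a conical ball $B$ centered at a point $x$ with $m(x)=m$. In the coordinates of Lemma \ref{lem:trace}, $\Sigma_m\cap B=\{y=0\}\cap B$.

Let $T\ni x$ be a cell with the largest exponent $q$. Extend $f|_{T\cap B}$ to a bounded function $g\in W^{1,q}(\Rn)$ with compact support in $B$. Since $p\leq q$ in $B$, mollification shows that $g\in H$. Let $h=f-g$. If $T'\ni x$ and $p_{T'}>m$, then by Lemma \ref{lem:trace} the traces on $\{y=0\}$ satisfy
\[
\tr_{T'}f=\tr_Tf=\tr_Tg=\tr_{T'}g .
\]
So $\tr_{T'}h=0$. Hardy's inequality along the rays of $C_{T'}$ then gives
\begin{equation}\label{eq:hardy}
\int_{T'}\frac{|h|^{p}}{|y|^{p}}<\infty .
\end{equation}

Let $\chi_\epsilon(y)$ be $0$ for $|y|\leq\epsilon^2$, be $1$ for $|y|\geq\epsilon$, and be affine in $\log|y|$ in between. We claim that $\int|h\nabla\chi_\epsilon|^p\to0$ as $\epsilon\to0$. On cells with $p>m$, this follows from \eqref{eq:hardy}. On cells with $1<p\leq m$, it holds because $h$ is bounded and $\int_{\RR^m}|\nabla\chi_\epsilon|^pdy\to0$. Thus $\chi_\epsilon h\to h$ in $W^{1,p(\cdot)}$. The support of $\chi_\epsilon h$ does not meet $\Sigma_m$, so $\chi_\epsilon h\in H$ by induction. Therefore $f=g+h\in H$.

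Conversely, suppose that (D) fails at $x=0$, and let $m=m(0)$. Split the vertices of $\GG(0,m)$ into two families $\XX_0,\XX_1$ with no edge between them, so that each contains a cell $T_i$ with $p_{T_i}>m$. Take $\phi$ from Lemma \ref{lem:sep} with $t=m$. Its gradient vanishes on the cells with $p\geq m$, so $\phi$ has finite energy. Let $\zeta$ be a smooth cutoff supported in the conical ball, with $\zeta(0)=1$. On the smallest face containing $0$, the function $\zeta\phi$ has trace $0$ from $T_0$ and trace $\zeta$ from $T_1$. For elements of $H$ these two traces agree. Hence $\zeta\phi\notin H$.
\end{proof}

\subsection{H\"older Estimates}

We now verify the hypothesis of Theorem \ref{thm:general}.

\begin{lem}\label{lem:regular}
Assume {\rm(D)}. Let $t>1$, and let $K$ be the union of a family of cells on which $p\geq t$. Suppose that for each $x$, the cells of this family which contain $x$ span a connected or empty subgraph of $\GG(x,t)$. Then $K$ is $t$-regular.
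\end{lem}

\begin{proof}
Each cell satisfies \eqref{eq:density}, and hence so does $K$. By Lemma \ref{lem:conical}, it is enough to prove that
\[
\inf_b\int_{K\cap B}|f-b|^t\leq Cr^t\int_{K\cap B}|\nabla f|^t
\]
for a conical ball $B=B_r(y)$. Let $f_T$ be the mean of $f$ over the convex set $T\cap B$. Poincar\'e's inequality bounds $\int_{T\cap B}|f-f_T|^t$ by $Cr^t\int_{T\cap B}|\nabla f|^t$. If $T$ and $T'$ are joined in $\GG(y,t)$, then the traces of $f$ on $T\cap T'$ agree, by Lemma \ref{lem:trace}. Comparing $f_T$ and $f_{T'}$ with the mean of this trace gives
\[
r^n|f_T-f_{T'}|^t\leq Cr^t\int_{(T\cup T')\cap B}|\nabla f|^t .
\]
Summing along paths proves the inequality. The constant is uniform because there are only finitely many configurations of cones.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cont}, $(3)\Rightarrow(2)\Rightarrow(1)$]
Condition (3) contains (D). Let $q_1>\dots>q_N$ be the values of $p$, let $q_{N+1}=1$, and choose $t_j\in(q_{j+1},q_j)$. Let $K_j$ be the union of the cells with $p\geq q_j$. Those which contain $x$ are exactly the vertices of $\GG(x,t_j)$. By Lemma \ref{lem:regular}, $K_j$ is $t_j$-regular, and Theorem \ref{thm:general} gives (2). The implication $(2)\Rightarrow(1)$ is immediate.
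\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:contrast}, $(3)\Rightarrow(2)\Rightarrow(1)$]
Let $M(k)\leq M$. List the values of $k$ in decreasing order, and cut the list wherever the ratio of consecutive values exceeds $M$. This sorts the cells into phases $P_1,\dots,P_N$. Within one phase, the ratios of the conductivities are at most $M^L$, where $L$ is the number of cells. After multiplying $Q$ by $M^L$, we may assume that $k$ is constant on each phase. The medium is then ordered.

Two cells of $K_j$ containing $x$ are joined by a path as in the definition of $M(k)$. Because of the way the list was cut, this path stays in $K_j$. Choose $t\in(1,p)$ larger than every integer less than $p$, so that $\GG(x,t)=\GG(x,p)$. Condition (D) holds when $p$ is constant, since the cells around a point are connected through faces of codimension one. So $K_j$ is $t$-regular by Lemma \ref{lem:regular}. There are only finitely many unions of cells, and hence $\lambda$ and $r_0$ can be chosen independently of $k$. Theorem \ref{thm:general} gives (2), which implies (1).
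\end{proof}

\section{Necessity of the Conditions}

\subsection{Discontinuous Minimizers}

\begin{proof}[Proof of Theorem \ref{thm:cont}, $(1)\Rightarrow(3)$]
Suppose that $\GG(0,t)$ is disconnected. Split its vertices into nonempty families $\XX_0,\XX_1$ with no edge between them, and take $\phi$ from Lemma \ref{lem:sep}. Some cell containing $0$ has exponent less than $t$, since otherwise the graph would be connected. Let $s<t$ be the largest such exponent. As $\nabla\phi=0$ a.e.\ on $X_0\cup X_1$, for small $\rho$ we have
\begin{equation}\label{eq:phien}
\int_{B_\rho}|\nabla\phi|^p\leq C\rho^{n-s}.
\end{equation}
For a small $r$ to be chosen, let $u$ minimize $\int_{B_r}|\nabla u|^p$ in $\phi+W^{1,1}_0(B_r)$. The minimizer exists by the direct method, and $0\leq u\leq1$ by truncation. We show that $u$ is discontinuous at $0$.

Let $q\geq t$ be the largest exponent in $\XX_0$, and let $X$ be the union of the cells of $\XX_0$ with this exponent. Choose $\delta>0$ so that $p\leq q-\delta$ a.e.\ in $B_r\setminus(X\cup X_1)$. In particular, $s\leq q-\delta$. For $0<\ell<1$ and $\rho\leq r$, put
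\[
Y(\ell,\rho)=\rho^{-n}|\{u>\ell\}\cap X\cap B_\rho| .
\]
Apply Lemma \ref{lem:crude} with $g=\ell+\phi$. Up to null sets, $\{u>g\}$ does not meet $X_1$, and agrees with $\{u>\ell\}$ on $X$. By \eqref{eq:phien}, all the remaining cells contribute at most $C\rho^{n-q+\delta}$. Thus $v=(u-\ell)_+$ satisfies
\[
\int_{X\cap B_{\rho/2}}|\nabla v|^q\leq C\rho^{n-q}\big(Y(\ell,\rho)+\rho^\delta\big).
\]
Use the inequalities of H\"older and Sobolev in each cell of $X$ to get
\[
\int_{X\cap B_{\rho/2}}v^q\leq C\,Y(\ell,\rho)^{1/n}\int_{X\cap B_{\rho/2}}\big(\rho^q|\nabla v|^q+v^q\big).
\]
Therefore, for $\ell'>\ell$,
\begin{equation}\label{eq:recursion}
Y(\ell',\rho/2)\leq\frac{C}{(\ell'-\ell)^q}\,Y(\ell,\rho)^{1/n}\big(Y(\ell,\rho)+\rho^\delta\big),
\end{equation}
where $C$ does not depend on $r$.

Set $\rho_i=2^{-i}r$, $\ell_0=\frac16$, and $\ell_{i+1}=\ell_i+\rho_i^{\delta/(4nq)}$. If $r$ is small, then $\ell_i\leq\frac13$ for all $i$. We claim that, again for small $r$,
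\[
Y(\ell_i,\rho_i)\leq\rho_i^{\delta/2}\qquad\text{for all }i\geq0 .
\]
The function $u$ vanishes on $X\cap\partial B_r$, and its energy is at most that of $\phi$. By Poincar\'e's inequality in each cell and \eqref{eq:phien}, $\int_{X\cap B_r}u^q\leq Cr^{n+q-s}$. So $Y(\ell_0,r)\leq Cr^\delta\leq r^{\delta/2}$. If the claim holds for $i$, then \eqref{eq:recursion} gives
\[
Y(\ell_{i+1},\rho_{i+1})\leq C\rho_i^{\delta/(4n)}\rho_i^{\delta/2}\leq\rho_{i+1}^{\delta/2},
\]
and the claim follows.

Hence $u\leq\frac13$ on a subset of positive measure of every ball about $0$. The same argument, applied to $1-u$ and $\XX_1$, shows that $u\geq\frac23$ on a subset of positive measure of every such ball. So no representative of $u$ is continuous at $0$.
\end{proof}

\subsection{Loss of Uniformity in the Contrast}

\begin{proof}[Proof of Theorem \ref{thm:contrast}, $(1)\Rightarrow(3)$]
Suppose that for each integer $l$ there is a $k\in\mathcal K$ with $M(k)>l$. Then there are a point $x$ and cells $T,T'\ni x$ which are not joined in $\GG(x,p)$ through cells of conductivity at least $\min\{k_T,k_{T'}\}/l$. Among the cells containing $x$ that have at least this conductivity, let $\XX_0$ consist of those which can be reached from $T$ in this way, and let $\XX_1$ consist of the others. Let $T_i$ be a cell of $\XX_i$ with the largest conductivity. After exchanging the labels and dividing $k$ by a constant, we may assume that
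\[
1=k_{T_0}\leq k_{T_1},\qquad k\leq1/l\ \text{ on the cells at $x$ outside }\XX_0\cup\XX_1 .
\]
There are finitely many faces and cells. So along a subsequence we may take $x=0$, and the $\XX_i$ and $T_i$ independent of $l$.

Fix a conical ball $B_R$, and take $Z$ and $\phi$ from Lemma \ref{lem:sep} with $t=p$. The faces in $Z$ have codimension at least $p$, so $Z$ has zero $p$-capacity. Given $\epsilon>0$, there is thus a Lipschitz function $0\leq\chi\leq1$, equal to $1$ near $Z\cap\overline{B_R}$, with $\|\chi\|_{W^{1,p}(B_R)}^p\leq\epsilon$. The function $\psi=\max\{\phi,\chi\}$ is Lipschitz. It equals $1$ on $X_1$ and $\chi$ on $X_0$, and therefore
\[
\int_{B_R}k|\nabla\psi|^p\leq\epsilon+C_\epsilon/l\leq2\epsilon
\]
for large $l$. Let $u$ be the solution in $B_R$ with boundary values $\psi$. Then $0\leq u\leq1$ and $\int_{(T_0\cup T_1)\cap B_R}|\nabla u|^p\leq2\epsilon$. Since $u=\psi$ on $\partial B_R$, Poincar\'e's inequality in $T_0\cap B_R$ and in $T_1\cap B_R$ gives
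\[
\int_{T_0\cap B_R}|u|^p+\int_{T_1\cap B_R}|1-u|^p\leq C\epsilon .
\]
Letting $\epsilon\to0$, we obtain solutions which tend to $0$ in measure on $T_0\cap B_R$, and to $1$ on $T_1\cap B_R$. They are not equicontinuous at $0$.
\end{proof}

\begin{rem}\label{rem:bilip}
Theorems \ref{thm:cont}--\ref{thm:contrast} remain true for the image of a polyhedral partition under a bi-Lipschitz homeomorphism of $\Rn$, with the graphs taken from the polyhedral model. Such a change of variables alters the energy density by a bounded factor, and the arguments above use minimality only up to a bounded factor. For Theorem \ref{thm:dens}, note that $C_c^\infty$ and the compactly supported Lipschitz functions have the same closure.
\end{rem}

\subsection{Jordan Curves}

We use two classical facts; see \cite{GH}. Both components of the complement of a quasicircle are uniform domains. A Jordan curve is a quasicircle if any two sufficiently close points $x,y$ on it are joined by a subarc of diameter at most $C|x-y|$.

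\begin{proof}[Proof of Corollary \ref{cor:quasi}]
If $\Gamma$ is a quasicircle, take $P_1$ to be the component with the larger conductivity. It is $1$-regular, so Theorem \ref{thm:general} applies with $N=2$.

Conversely, assume the uniform estimate. By homogeneity, there is a $\delta\in(0,1)$ such that $\osc_{B_{\delta R}(x)}u\leq\frac12$ for all small $R$, all $\Lambda$, and all solutions $0\leq u\leq1$ in $B_R(x)$. Let $x,y\in\Gamma$ with $|x-y|<\delta R$, and let $D=\overline{B_R(x)}$. Let $G$ be either component of $\RR^2\setminus\Gamma$. We take $R$ so small that $G\not\subset D$.

We claim that $x$ and $y$ lie in the same component of $\overline G\cap D$. If not, this compact set splits into two disjoint compact sets, one containing $x$ and the other $y$. Let $0\leq\phi\leq1$ be a Lipschitz function equal to $0$ on the first and to $1$ on the second. Divide $k$ by a constant so that it equals $1$ outside $G$, and let its value in $G$ tend to infinity. The solutions $u$ in $B_R(x)$ with boundary values $\phi$ are bounded in $H^1$, and $\int_{G\cap D}|\nabla u|^2\to0$. Extend $u-\phi$ by zero outside $D$. Any weak limit of these functions is constant on the connected set $G$, and so vanishes there. Thus $u\to\phi$ in $L^2(G\cap D)$. This contradicts the bound on the oscillation in $B_{\delta R}(x)$, and proves the claim.

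The two compact sets $\overline G\cap D$ have union $D$ and intersection $\Gamma\cap D$. Since $\check H^1(D)=0$, the Mayer--Vietoris sequence shows that every locally constant function on $\Gamma\cap D$ is a difference of locally constant functions on these two sets. By the claim, it takes the same value at $x$ and $y$. So $x$ and $y$ lie in one component of $\Gamma\cap D$, which is a subarc of diameter at most $2R$. Taking $R=2|x-y|/\delta$ completes the proof.
\end{proof}

\section*{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:ext}]
Write $K=K_j$ and $t=t_j$. If $K$ does not meet $B_1$, take $g=0$. Otherwise let $f=\zeta V$, extended by zero, where $\zeta$ is a cutoff which equals $1$ on $B_\sigma$, has compact support in $B_\tau$, and satisfies $|\nabla\zeta|\leq2/(\tau-\sigma)$. For $0<\epsilon<1$ and $x\in B_1$, put
\[
\rho=\rho(x)=\dist(x,K)+\epsilon\leq3,\qquad\psi(x,y)=(3\rho(x)-|x-y|)_+,
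\]
and
\[
g_\epsilon(x)=\frac{\int_K\psi(x,y)f(y)\,dy}{\int_K\psi(x,y)\,dy}.
\]
The ball $B_{2\rho}(x)$ contains a ball of radius $\rho$ centered in $K$. By \eqref{eq:density}, the denominator is at least $c\rho^{n+1}$. Hence $g_\epsilon$ is Lipschitz, and $0\leq g_\epsilon\leq C\mathcal M(f1_K)$, where $\mathcal M$ is the maximal operator. Moreover $|\nabla_x\psi|\leq4$, and subtracting a constant from $f$ does not change $\nabla g_\epsilon$. So by \eqref{eq:poincare},
\[
|\nabla g_\epsilon(x)|\leq\frac{C}{\rho^{n+1}}\inf_b\int_{K\cap B_{3\rho}(x)}|f-b|\leq C\big(\mathcal M(|\nabla f|^t1_K)(x)\big)^{1/t}.
\]
Since $q>t$, the maximal theorem shows that the $g_\epsilon$ satisfy the two estimates of the lemma, uniformly in $\epsilon$.

Let $g$ be a weak limit in $W^{1,q}(B_1)$ as $\epsilon\to0$. At Lebesgue points $x\in K\cap B_1$ of $f$ we have $g_\epsilon(x)\to f(x)$. Thus $g=f$, and consequently $\nabla g=\nabla f$, a.e.\ on $K\cap B_1$. Outside $K$ we have $p\leq q$. It follows that $g$ has finite energy.
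\end{proof}

The remaining proofs use Hoffman's error bound \cite{Ho}. If finitely many convex polyhedra $F_i$ have a common point, then
\[
\dist\Big(x,\bigcap_iF_i\Big)\leq C\max_i\dist(x,F_i)\qquad\text{for all }x .
\]
If they have no common point, then $\max_i\dist(x,F_i)$ is bounded below by a positive constant. Indeed, it is comparable to a positive convex piecewise affine function, and such a function attains its minimum.

\begin{proof}[Proof of Lemma \ref{lem:conical}]
The partition has finitely many faces. So there is a $C_0$ such that, for all $x$ and all sufficiently small $\rho$, the faces meeting $B_\rho(x)$ have a common point within distance $C_0\rho$ of $x$. Let $\rho_i=(2C_0+1)^ir$. The family of faces meeting $B_{\rho_i}(x)$ increases with $i$. Hence it is the same for $i$ and $i+1$, for some $i$ not exceeding the number of faces. Let $y$ be a common point of this family with $|y-x|\leq C_0\rho_i$. Then
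\[
B_r(x)\subset B_{(C_0+1)\rho_i}(y)\subset B_{\rho_{i+1}}(x),
\]
and the middle ball is conical.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:sep}]
Replace the cells by their tangent cones at $0$. Let $d_i=\dist(\cdot,X_i)$ and $\phi=d_0/(d_0+d_1)$. By Hoffman's bound, applied to each pair of cones,
\[
|\nabla\phi|\leq\frac1{d_0+d_1}\leq\frac{C}{\dist(\cdot,Z)} .
\]
The set $Z$ lies in finitely many linear subspaces of codimension at least $t$, which gives the integral bound for $s<t$. These codimensions are at least $2$, so almost every line parallel to a coordinate axis misses $Z$. Hence $\phi\in W^{1,s}(B_R)$.
\end{proof}

\end{document}
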